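\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmstar}[thm]{Theorem*}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{subsection}

\title{A Honda--Tate Theorem for Buildings:\\ The Spectra of Ramanujan Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

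\begin{document}
\maketitle
\tableofcontents
\newpage

This paper determines the numbers that occur as eigenvalues of two-dimensional Ramanujan complexes. These complexes are the finite quotients of the building of $\PGL_3$, over a local field with residue field $\F_q$, whose nontrivial spectrum is tempered. Their adjacency operators are integer matrices. So an eigenvalue is an algebraic integer, and each of its conjugates obeys the Ramanujan bound as well. We prove that there is no other constraint (Theorem \ref{thm:main}). For example, the nontrivial eigenvalues of the geodesic edge operator, taken over all such complexes with a given $q$, are exactly the Weil $q$-numbers of weights one and two (Corollary \ref{cor:main}). Any finite set of them occurs in a single complex. The model for this statement is the theorem of Honda and Tate \cite{Hon,Tat}, by which every Weil number of weight one is a Frobenius eigenvalue of an abelian variety over $\F_q$.

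For graphs of unrestricted degree the corresponding problem was raised by Hoffman. It was solved by Estes \cite{Est}, and for trees by Salez \cite{Sal}. Koll\'ar and Sarnak \cite{KS} study which spectra can be prescribed when the degree is fixed, and compare this with the situation for Frobenius eigenvalues. Ramanujan complexes were defined in \cite{CSZ} and constructed in \cite{Li,LSV}; constructions from unitary groups in three variables are found in \cite{Bal,EP}. Kang, Li and Wang \cite{KL,KLW} showed that in dimension two the Ramanujan property is a Riemann hypothesis for a zeta function. To our knowledge, what has been known in the direction of prescribing eigenvalues is approximate. The eigenvalues of growing complexes become dense in the spectrum of the building \cite{Li}. The globalization theorems of Clozel and Shin \cite{Clo,Shi} realize a local representation up to an unramified twist of its inducing data. That twist is the quantity we want to control, and a single value of it has Plancherel measure zero.

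We realize the eigenvalues by endoscopic automorphic forms on a definite unitary group. There are two points to settle. The first is to construct Hecke characters which take prescribed values at a place of norm $q$, and whose infinity types together give the trivial weight. As in Honda's work, the value of a Hecke character is determined up to a root of unity by its infinity type. The trivial weight allows only the six permutations of $(-1,0,1)$ at each archimedean place, while the $p$-adic slopes of our eigenvalues can be any rational point of the hexagon that they span. We build the global field so that slopes become averages of infinity types. A decomposition field keeps the residue field from growing; the same issue underlies the residual reflex condition of \cite{CCO}.

The second point is the Ramanujan property. It is usually obtained from a division algebra, but a division algebra removes the endoscopic forms too. We use a Hermitian form instead, and exclude the non-tempered forms by the level at one auxiliary place. This idea is due to Evra and Parzanchevski \cite{EP}, who use a place that ramifies in the CM extension. Our CM extension is dictated by the eigenvalues and may have no such place, so we use the non-hyperspecial vertex at an inert place. The local computation that makes this work is familiar from the theory of Ramanujan bigraphs \cite{BC,EFMP}.

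Let us be precise about the scope of the results. We fix $q$, which determines the spectrum of the building, but not the local field. The construction works over every $p$-adic field other than $\Q_p$ whose value group contains the valuations of the given Weil numbers. It says nothing about the building over $\F_q((t))$. In dimension two everything is unconditional, the main input being Rogawski's classification \cite{Rog90,Rog92}. We also prove a version in all dimensions, Theorem \ref{thm:higher}, which is weaker in two ways. The quotients that it produces are not claimed to be Ramanujan. It also relies on the endoscopic classification of \cite{Mok,KMSW}, so it inherits from those works their dependence on the weighted fundamental lemma (see \cite{AGIKMS}). For this reason it carries a star. Nothing else depends on it.

The paper is organized as follows. Chapter \ref{ch0} fixes notation for Weil numbers, representations and complexes. Chapter \ref{ch1} derives the necessary conditions, records what we import from Rogawski, and states the main theorems. Chapter \ref{ch2} passes from automorphic forms to finite complexes and proves the criterion for the Ramanujan property. Chapter \ref{ch3} globalizes, in turn, the local field, the unramified characters and the Steinberg representation. Chapter \ref{ch4} proves the main theorems.

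\setcounter{section}{-1}

\section{Chapter 0: Weil Numbers and Quotients of Buildings}\label{ch0}

\subsection{Notation}\label{sub:notation}

We fix a power $q$ of a prime $p$ and an integer $n\ge 3$. The letter $k$ denotes a non-archimedean local field with residue field $\F_q$ and uniformizer $\varpi$. For $z\in\C^\times$ we write $\unr(z)$ for the unramified character of $k^\times$ sending $\varpi$ to $z$.

We regard $\overline\Q$ as a subfield of $\C$. The letter $\nu$ always denotes a valuation of $\overline\Q$ above $p$, normalized by $\nu(q)=1$.

By $E/F$ we mean a totally imaginary quadratic extension of a totally real number field. Its conjugation is $x\mapsto\bar x$, and $\omega$ is the associated quadratic character of $\A_F^\times/F^\times$. A finite place of $F$ is \textbf{inert} if it is unramified and does not split in $E$. Hecke characters are unitary.

Let $\Pi$ be an automorphic representation of $\GL_d(\A_E)$ and let $\phi:E\to\C$ be an embedding. We say that $\Pi$ has \textbf{exponents} $b_1,\dots,b_d\in\frac12\Z$ at $\phi$ if its Langlands parameter at that place, with the completion identified with $\C$ by $\phi$, is
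\[
t\longmapsto\bigoplus_j\,(t/|t|)^{-2b_j}.
\]
Replacing $\phi$ by $\bar\phi$ changes the signs of the exponents. For a Hecke character, the function on $\Hom(E,\C)$ which gives the exponent is called its \textbf{type}.

\subsection{Weil numbers}

A \textbf{Weil number of weight $j$} is an algebraic integer all of whose conjugates have absolute value $q^{j/2}$. It divides $q^j$, so it is a unit away from $p$.

A \textbf{unitary Weil number} is an algebraic number which is a unit away from $p$ and all of whose conjugates have absolute value one. If $\gamma$ is a Weil number of weight $j$, then $\gamma/q^{j/2}$ is a unitary Weil number. Numbers of either kind lie in CM fields. By Kronecker's theorem, a unitary Weil number $z$ with $\nu(z)=0$ for all $\nu$ is a root of unity.

\subsection{Tempered representations}\label{sub:tempered}

Let $\St_d(z)$ be the Steinberg representation of $\GL_d(k)$ twisted by $\unr(z)\circ\det$, and let $\times$ denote normalized parabolic induction. The irreducible tempered representations of $\PGL_n(k)$ with an Iwahori-fixed vector are
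\begin{equation}\label{eq:rho}
\rho=\St_{n_1}(z_1)\times\dots\times\St_{n_r}(z_r),\qquad
\sum_i n_i=n,\quad |z_i|=1,\quad\prod_i z_i^{n_i}=1.
\end{equation}
More generally, an irreducible product of representations $\St_{n_i}(z_i)$ with arbitrary $z_i\in\C^\times$ is generic, and it determines its factors up to order \cite[\S9]{Zel}. The data $(n_i,z_i)$ do not involve $k$. We use the same name for $\rho$ over all local fields with residue field $\F_q$.

For $n=3$ the list consists of the three twists of the Steinberg representation, which have no continuous parameter and will not concern us, and two families:
\begin{align*}
I(\alpha_1,\alpha_2,\alpha_3)&=\unr(\alpha_1/q)\times\unr(\alpha_2/q)\times\unr(\alpha_3/q),\\
S(\beta)&=\St_2(\beta/\sqrt q)\times\unr(q/\beta^2).
\end{align*}
Whenever we use this notation it is understood that $|\alpha_i|=q$, $\alpha_1\alpha_2\alpha_3=q^3$ and $|\beta|=\sqrt q$.

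\subsection{Ramanujan complexes}\label{sub:complexes}

Let $\cB_n(k)$ be the building of $\PGL_n(k)$. It has dimension $n-1$. A \textbf{complex of order $q$} is a quotient $X=\Gamma\bs\cB_n(k)$ for some $k$, where $\Gamma$ is a discrete cocompact subgroup whose nontrivial elements move every vertex by at least three. The last condition makes $X$ a finite simplicial complex. An irreducible representation \textbf{occurs in $X$} if it embeds in $C^\infty(\Gamma\bs\PGL_n(k))$.

\begin{dfn}
The complex $X$ is \textbf{Ramanujan} if every irreducible representation which occurs in $X$ and has an Iwahori-fixed vector is tempered or one-dimensional.
\end{dfn}

In \cite{LSV} the condition is imposed on spherical representations only. For $n=3$ the two definitions agree, since a non-tempered unitary representation with an Iwahori-fixed vector is then spherical \cite{KLW}.

For $n=3$ we recall two operators. The directed edges of $X$ have color $1$ or $2$. The operator $A_1$ sums a function on vertices over the endpoints of the outgoing edges of color $1$. The geodesic edge operator $L$ acts on functions on edges of color $1$. Its value at $(x,x')$ is the sum over the $q^2$ edges $(x',x'')$ of color $1$ which do not lie in a common triangle with $(x,x')$. Their eigenvalues come from the representations occurring in $X$, as follows \cite{LSV,KLW}. Here $\zeta^3=1$, and exchanging the two colors replaces each entry by its complex conjugate.
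\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
 & A_1 & L\\ \hline
\text{one-dimensional} & (q^2+q+1)\zeta & q^2\zeta\\
I(\alpha_1,\alpha_2,\alpha_3) & \alpha_1+\alpha_2+\alpha_3 & \alpha_1,\ \alpha_2,\ \alpha_3\\
S(\beta) & \text{none} & \beta\\
\text{twist of Steinberg} & \text{none} & \text{none}
\end{array}
\end{equation}
The eigenvalues in the first row are called \textbf{trivial}.

\section{Chapter 1: The Main Theorems}\label{ch1}

\subsection{Necessary conditions}

For $\rho$ as in \eqref{eq:rho} and $J\subset\{1,\dots,r\}$, put
\[
n_J=\sum_{i\in J}n_i,\qquad
\gamma_J(\rho)=q^{n_J(n-n_J)/2}\prod_{i\in J}z_i^{n_i}.
\]

\begin{pro}\label{pro:necessary}
Suppose that $\rho$ occurs in a complex $X$ of order $q$. Then every $\gamma_J(\rho)$ is an algebraic integer. If $X$ is Ramanujan, then $\gamma_J(\rho)$ is a Weil number of weight $n_J(n-n_J)$.
\end{pro}

\begin{proof}
Let $\mathcal I$ be the standard Iwahori subgroup, and let $\delta$ be the modulus character of the upper triangular Borel subgroup. Let $t$ be the diagonal matrix whose first $n_J$ entries are $\varpi$ and whose other entries are $1$. The eigenvalues of the double coset operator $[\mathcal It\mathcal I]$ on $\rho^{\mathcal I}$ are the numbers $\delta(t)^{-1/2}\theta(t)$, where $\theta$ runs over the characters in the normalized Jacquet module of $\rho$ \cite[\S2]{Cas}.

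Order the factors of $\rho$ so that those indexed by $J$ come first, and embed each factor in a principal series. Frobenius reciprocity gives a character $\theta$ with $\theta(t)=\prod_{i\in J}z_i^{n_i}$. As $\delta(t)=q^{-n_J(n-n_J)}$, the number $\gamma_J(\rho)$ is an eigenvalue of $[\mathcal It\mathcal I]$. This operator acts by an integer matrix on the functions on the finite set $\Gamma\bs\PGL_n(k)/\mathcal I$. The first assertion follows.

Now let $\sigma$ be an automorphism of $\C$. The space $C^\infty(\Gamma\bs\PGL_n(k))$ is defined over $\Q$, so the conjugate ${}^\sigma\!\rho$ occurs in $X$. It is the irreducible product of representations $\St_{n_i}(\pm\sigma(z_i))$, where the signs come from $\sigma(\sqrt q)/\sqrt q$. Being generic, it is not one-dimensional. If $X$ is Ramanujan it is therefore tempered, and the uniqueness of the factors gives $|\sigma(z_i)|=1$. Hence $|\sigma(\gamma_J(\rho))|=q^{n_J(n-n_J)/2}$.
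\end{proof}

\subsection{Results on unitary groups in three variables}\label{sub:rogawski}

Let $G$ be the unitary group of a totally definite Hermitian form in three variables for $E/F$. An automorphic representation $\pi$ of a definite unitary group has \textbf{weight zero} if $\pi_\infty$ is trivial. Fix a place $v$ of $F$ which splits as $w\bar w$ in $E$, and identify $G(F_v)$ with $\GL_3(E_w)$. We use Rogawski's results through the following two propositions.

\begin{pro}\label{pro:classification}
An automorphic representation $\pi$ of $G$ of weight zero satisfies at least one of the following.
\begin{enumerate}
\item It is one-dimensional.
\item Its component $\pi_v$ is tempered.
\item At every inert place $y$, the component $\pi_y$ is either supercuspidal, or an infinite-dimensional non-tempered constituent of a reducible principal series.
\end{enumerate}
\end{pro}

\begin{proof}
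By \cite[\S\S13.3, 14.6]{Rog90} there are two possibilities for an infinite-dimensional $\pi$. The first is that it lies in the $A$-packet of a character $\xi$ of $U(1,1)\times U(1)$. The local $A$-packet at $y$ is then $\{\pi^n(\xi_y),\pi^s(\xi_y)\}$, and its members are as described in 3; see \cite[\S\S12.2, 13.1]{Rog90}.

The second is that $\pi$ has a base change $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_r$ with each $\Pi_i$ unitary, cuspidal and conjugate self-dual. Here $\Pi_w\simeq\pi_v$, and $\Pi$ has exponents $-1,0,1$ at every embedding. Each $\Pi_i$ becomes cohomological after a twist by a conjugate self-dual Hecke character. A cohomological conjugate self-dual cuspidal representation is tempered at every finite place \cite[Theorem 1.2]{Car}. So $\pi_v$ is tempered.
\end{proof}

For a cuspidal representation $\Sigma$ of $\PGL_2(\A_F)$ we write $\Sigma_E$ for its base change to $E$.

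\begin{pro}\label{pro:existence}
Let $u$ be an inert place, and let $\Pi$ be of one of the following forms.
\begin{enumerate}
\item $\Pi=\chi_1\boxplus\chi_2\boxplus\chi_3$. The $\chi_i$ are Hecke characters of $E$ which are trivial on $\A_F^\times$ and have pairwise distinct components at $u$.
\item $\Pi=(\Sigma_E\otimes\psi)\boxplus\psi^{-2}$. Here $\Sigma$ is a cuspidal representation of $\PGL_2(\A_F)$ of parallel weight two which is Steinberg at $u$, and $\psi$ is a Hecke character of $E$ which restricts to $\omega$ on $\A_F^\times$.
\end{enumerate}
Assume that $\Pi$ has exponents $-1,0,1$ at every embedding. Let $y\ne u$ be an inert place at which these data are unramified. Then there is an automorphic representation $\pi$ of $G$ of weight zero such that $\pi_v\simeq\Pi_w$ and $\pi_y$ is a full unramified principal series.
\end{pro}

\begin{proof}
In both cases $\Pi$ is the base change of an endoscopic $L$-packet of the quasi-split group $U(3)$. It comes from a character of $U(1)^3$ in case 1. It comes from a cuspidal packet of $U(1,1)\times U(1)$ in case 2, where $\Sigma_E$ is cuspidal because it is Steinberg at $u$. The component group $\mathcal S$ of the packet is $(\Z/2\Z)^2$ in case 1 and $\Z/2\Z$ in case 2.

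The assumption on the exponents means that the packet transfers to $G$, and that at each real place it consists of the trivial representation. At a finite place $x$, each member $\pi_x$ of the local packet determines a character of $\mathcal S$. The multiplicity formula \cite[\S14.6]{Rog90}, \cite{Rog92} says that $\otimes_x\pi_x$ is automorphic when the product of these characters equals a certain character which depends only on $\Pi$ and $G$.

We do not need to know that character. The local packet at $u$ has four members in case 1 and two members in case 2, and they afford all the characters of $\mathcal S$ \cite[\S13.1]{Rog90}. So we may choose the members at all other places first, and then choose $\pi_u$ to make $\pi$ automorphic. The packet at $v$ is $\{\Pi_w\}$. The packet at $y$ consists of a unitary unramified principal series, which is irreducible by \cite[\S12.2]{Rog90}.
\end{proof}

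\subsection{The main theorem in dimension two}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item The representation $I(\alpha_1,\alpha_2,\alpha_3)$ occurs in a two-dimensional Ramanujan complex of order $q$ if and only if $\alpha_1,\alpha_2,\alpha_3$ are Weil numbers of weight two.
\item The representation $S(\beta)$ occurs in a two-dimensional Ramanujan complex of order $q$ if and only if $\beta$ is a Weil number of weight one.
\item Let $\mathcal R$ be a finite set of representations satisfying these conditions. Let $k\neq\Q_p$ be a finite extension of $\Q_p$ with residue field $\F_q$ such that
\begin{equation}\label{eq:value}
[k:\Q_p]\,\nu(\gamma)\in\Z
\end{equation}
for every $\nu$ and every parameter $\gamma=\alpha_i$ or $\gamma=\beta$ of a member of $\mathcal R$. Then there is a tower of Ramanujan quotients of $\cB_3(k)$, with injectivity radius tending to infinity, in each of which all members of $\mathcal R$ occur.
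\end{enumerate}
\end{thm}

Condition \eqref{eq:value} holds as soon as the ramification index of $k$ is sufficiently divisible. It holds for every $k$ if $p$ is unramified in the field generated by the parameters.

The spectrum of $A_1$ on the building is the deltoid
\[
\mathcal D_q=\{q(z_1+z_2+z_3): |z_i|=1,\ z_1z_2z_3=1\}.
\]

\begin{cor}\label{cor:main}
Let $X$ range over the two-dimensional Ramanujan complexes of order $q$.
\begin{enumerate}
\item The nontrivial eigenvalues of $A_1$ are exactly the algebraic integers which lie in a CM field and have all their conjugates in $\mathcal D_q$.
\item The nontrivial eigenvalues of $L$ are exactly the Weil numbers of weights one and two.
\end{enumerate}
Any finite collection of such eigenvalues is realized on a single $X$.
\end{cor}

\begin{proof}
Necessity follows from \eqref{eq:table} and the first two parts of the theorem. Conversely, let $\lambda$ be as in 1. A complex number $\mu$ belongs to $\mathcal D_q$ if and only if the roots of
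\[
P_\mu(T)=T^3-\mu T^2+q\bar\mu T-q^3
\]
have absolute value $q$. As $\lambda$ lies in a CM field, we have $\sigma(P_\lambda)=P_{\sigma\lambda}$ for every automorphism $\sigma$ of $\overline\Q$. So the roots of $P_\lambda$ are Weil numbers of weight two, with product $q^3$ and sum $\lambda$.

For 2, a Weil number $\alpha$ of weight two belongs to the triple $(\alpha,q,\bar\alpha)$, and a Weil number $\beta$ of weight one is supplied by $S(\beta)$. Now apply part 3 of the theorem.
\end{proof}

\subsection{The main theorem in higher dimension}

The next result is conditional on the endoscopic classification, in the form recalled in \S\ref{sub:proof-higher}.

\begin{thmstar}\label{thm:higher}
Let $n\ge3$ and let $\rho$ be as in \eqref{eq:rho}. Assume that $\gamma_J(\rho)$ is a Weil number of weight $n_J(n-n_J)$ for every $J$. Then there is an integer $m_0\ge1$ with the following property. For every finite extension $k$ of $\Q_p$ with residue field $\F_q$ and degree divisible by $m_0$, the representation $\rho$ occurs in a finite quotient of $\cB_n(k)$.
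\end{thmstar}

The quotients come from Hermitian forms. For $n\ge4$, lattices of this kind are known to give non-Ramanujan quotients \cite[Theorem 1.3]{LSV}. We do not know whether $\rho$ can always be placed in a Ramanujan quotient.

\section{Chapter 2: Ramanujan Quotients from Hermitian Forms}\label{ch2}

\subsection{From automorphic forms to complexes}

Here $G$ is the unitary group of a totally definite Hermitian form in $n$ variables, and $Z$ is its center. We assume that $v=w\bar w$ splits and that $F_v=k$, so that $G(F_v)=\GL_n(k)$. We write $\A_f$ for the finite ad\`eles of $F$. Let $K^v=\prod_{x\ne v}K_x$ be an open compact subgroup of $G(\A_f^v)$. Put $\Lambda(K^v)=G(F)\cap K^v$, regarded as a subgroup of $G(F_v)$, and let $\Gamma(K^v)$ be its image in $\PGL_n(k)$.

\begin{lem}\label{lem:lattice}
Write $\Gamma=\Gamma(K^v)$, and let $\rho$ be an irreducible representation of $\PGL_n(k)$.
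\begin{enumerate}
\item The group $\Gamma$ is discrete and cocompact.
\item If $\rho$ embeds in $C^\infty(\Gamma\bs\PGL_n(k))$, then $\rho\simeq\pi_v$ for an automorphic representation $\pi$ of weight zero with $\pi^{K^v}\ne0$.
\item Suppose that $\pi$ has weight zero, that $\pi_v\simeq\rho$, and that some $f\in\pi^{K^v}$ has $f(1)\ne0$. Then $\rho$ embeds in $C^\infty(\Gamma\bs\PGL_n(k))$.
\item Let $x\ne v$ be a finite place. By shrinking $K_x$ alone one obtains a tower of complexes whose injectivity radius tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G(F)$ is discrete and cocompact in $G(\A_f)$. So $\Lambda=\Lambda(K^v)$ is discrete and cocompact in $G(F_v)$. Similarly $\Lambda\cap Z(F_v)$ is cocompact in $Z(F_v)$, and therefore $\Lambda Z(F_v)$ is closed. Thus $\Gamma$ is a countable closed cocompact subgroup, which gives 1.

The space $\Lambda\bs G(F_v)$ is an open and closed $G(F_v)$-orbit in $G(F)\bs G(\A_f)/K^v$. Extension by zero from this orbit gives 2. In the situation of 3, restriction to the orbit is a nonzero equivariant map on the $\rho$-isotypic module $\pi^{K^v}$. The center acts trivially on its image, which proves 3.

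For 4, choose a decreasing sequence of open normal subgroups $K_x(j)$ of $K_x$ with trivial intersection. They give normal subgroups $\Gamma_j$ of finite index in $\Gamma$. Suppose that $g\in\Lambda$ maps into every $\Gamma_j$. Then $g\in Z(F_x)K_x(j)$ for every $j$, so $g$ is central. Hence $\bigcap_j\Gamma_j=1$. For each $R$, only finitely many conjugacy classes of $\Gamma$ move some vertex by at most $R$. For large $j$ the group $\Gamma_j$ meets none of the nontrivial ones.
\end{proof}

\subsection{The auxiliary inert place}\label{sub:inert}

Now let $n=3$, and let $y$ be an inert place whose residue field has $Q$ elements. The building of $G(F_y)$ is a tree with vertices of valencies $Q^3+1$ and $Q+1$. Let $K'_y$ be the stabilizer of a vertex of valency $Q+1$.

\begin{lem}\label{lem:inert}
\begin{enumerate}
\item A full unramified principal series of $G(F_y)$ has a nonzero $K'_y$-fixed vector.
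\item None of the representations in part 3 of Proposition \ref{pro:classification} has a nonzero $K'_y$-fixed vector.
\end{enumerate}
\end{lem}

\begin{proof}
An unramified character of a Borel subgroup $B$ is trivial on the compact group $B\cap K'_y$, and so is the modulus character. This gives 1.

Let $\mathcal I\subset K'_y$ be an Iwahori subgroup. Its Hecke algebra is generated by elements $T$ and $T'$, attached to the two ends of an edge, with
\[
(T-Q^3)(T+1)=0,\qquad (T'-Q)(T'+1)=0.
\]
An $\mathcal I$-fixed vector is fixed by $K'_y$ if and only if $T'$ acts on it by $Q$. We use the following facts \cite{Bor,Cas}. An irreducible representation has an $\mathcal I$-fixed vector if and only if it is a constituent of an unramified principal series. It is then determined by the module of its $\mathcal I$-fixed vectors. For the whole principal series that module has dimension two.

Suppose that $\pi_y$ is as in 2 and has a $K'_y$-fixed vector. Then it is not supercuspidal. So it is a constituent of a reducible principal series, which must be unramified. It follows that $\pi_y^{\mathcal I}$ is a line, on which $T'$ acts by $Q$.

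If $T$ acts by $Q^3$, then $\pi_y$ is the trivial representation. Suppose that $T$ acts by $-1$, and call this character of the Hecke algebra $\eta$. The square of the $L^2$-norm of the $\mathcal I$-biinvariant matrix coefficient is proportional to
\[
\sum_s\frac{|\eta(T_s)|^2}{[\mathcal Is\mathcal I:\mathcal I]},
\]
where $s$ runs over the infinite dihedral group. Lengthening $s$ by two multiplies its term by $Q^2/Q^4$. So the sum converges and $\pi_y$ is square-integrable. Both outcomes contradict the assumption that $\pi_y$ is infinite-dimensional and non-tempered.
\end{proof}

\begin{pro}\label{pro:ramanujan}
Suppose that $K_y=K'_y$ at one inert place $y$, and that $\Gamma(K^v)\bs\cB_3(k)$ is a complex in the sense of \S\ref{sub:complexes}. Then it is Ramanujan, whatever the level at the other places.
\end{pro}

\begin{proof}
By part 2 of Lemma \ref{lem:lattice}, a representation which occurs is of the form $\pi_v$, where $\pi$ has weight zero and $\pi_y$ has a $K'_y$-fixed vector. Lemma \ref{lem:inert} rules out the third alternative of Proposition \ref{pro:classification}.
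\end{proof}

\section{Chapter 3: Globalizations}\label{ch3}

\subsection{Globalization of the field}\label{sub:field}

Let $\mathcal Z$ be a finite set of unitary Weil numbers. Choose a CM field $N\subset\overline\Q$, Galois over $\Q$, which contains $\mathcal Z$ and an imaginary quadratic field $E_0$ in which $p$ splits. Fix a valuation $\nu_0$. Let $N_0\subset N$ be the fixed field of the decomposition group of $\nu_0$, and let $\fp_0$ be the place of $N_0$ given by $\nu_0$. The completion of $N_0$ at $\fp_0$ is $\Q_p$. The field $N_0$ contains $E_0$, so it is a CM field. It depends only on the choices just made, and not on $k$.

For $z\in\mathcal Z$ and an embedding $\iota:N_0\to\overline\Q$, define the \textbf{slope}
\[
s_z(\iota)=\nu_0(g^{-1}z),
\]
where $g\in\Gal(\overline\Q/\Q)$ is any extension of $\iota$.

\begin{lem}\label{lem:slope}
The slope does not depend on $g$, and $s_z(\bar\iota)=-s_z(\iota)$. For each $\nu$ there is exactly one embedding $\iota_\nu$ such that $\nu\circ\iota_\nu$ defines $\fp_0$, and we have $\nu(z)=s_z(\iota_\nu)$. Every embedding is of the form $\iota_\nu$.
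\end{lem}

\begin{proof}
Another extension of $\iota$ has the form $gd$, where $d|_N$ preserves $\nu_0|_N$. Since $g^{-1}z\in N$, the value is unchanged. The second assertion follows from $\bar z=z^{-1}$.

The number of embeddings through which $\nu$ induces a given place is the local degree of that place, which is one for $\fp_0$. We may write $\nu=\nu_0\circ g^{-1}$, and then $\iota_\nu=g|_{N_0}$. This gives the remaining assertions.
\end{proof}

Let $k$ be a finite extension of $\Q_p$ of degree $m$ with residue field $\F_q$. By weak approximation and Krasner's lemma there is a totally real field $M$ of degree $m$ with $M\otimes\Q_p\simeq k$. Let $N_0^+$ be the maximal real subfield of $N_0$, and put
\[
E=N_0\otimes_\Q M,\qquad F=N_0^+\otimes_\Q M.
\]

\begin{lem}\label{lem:field}
The algebra $E$ is a CM field with maximal real subfield $F$. It has a single place $w$ above $\fp_0$. The place $v$ of $F$ below $w$ splits in $E$, and $F_v=E_w\simeq k$.
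\end{lem}

\begin{proof}
The completion of $E$ at $\fp_0$ is $\Q_p\otimes M\simeq k$. As this is a field, $E$ is a field and has one place above $\fp_0$. Clearly $F$ is totally real and $E=FE_0$. The place $v$ splits in $E$ because $p$ splits in $E_0$.
\end{proof}

We write an embedding of $E$ as a pair $(\iota,\tau)$, with $\tau$ one of the $m$ embeddings of $M$. Its complex conjugate is $(\bar\iota,\tau)$.

\subsection{Globalization of a character}

\begin{pro}\label{pro:character}
Let $z\in\mathcal Z$ and $\epsilon\in\{0,1\}$. Let $a:\Hom(E,\C)\to\frac\epsilon2+\Z$ satisfy $a(\bar\phi)=-a(\phi)$ and
\begin{equation}\label{eq:average}
\frac1m\sum_\tau a(\iota,\tau)=s_z(\iota)\qquad\text{for every }\iota.
\end{equation}
Then there is a Hecke character $\chi$ of $E$ of type $a$ such that
\[
\chi|_{\A_F^\times}=\omega^\epsilon,\qquad\chi_w=\unr(z).
\]
If $\epsilon=0$ and $u$ is an inert place, we may also take $\chi_u$ to be any given character of $E_u^\times/F_u^\times$.
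\end{pro}

\begin{proof}
\emph{Step 1: the type.} Let $C_F\subset C_E$ be the id\`ele class groups, and let $U$ be the maximal compact subgroup of $E_\infty^\times$. The subgroup $C_FU$ of $C_E$ is closed. The intersection $C_F\cap U$ is the group of signs at the real places of $F$. The type $a$ defines a character of $U$, which agrees with $\omega^\epsilon$ on this intersection. The two characters therefore define a character of $C_FU$. Extend it to a character $\chi_0$ of $C_E$. It has type $a$ and restricts to $\omega^\epsilon$.

\emph{Step 2: the value at $w$, up to finite order.} Choose $x\in E^\times$ which has order $h>0$ at $w$ and is a unit at all other finite places. Each local component of $\chi_0$ has finite order on units, and almost all of them are unramified. After replacing $x$ by a power we may assume that the components of $\chi_0$ at the finite places other than $w$ are trivial on $x$. Since $\chi_0$ is trivial on $E^\times$, we obtain
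\[
\chi_{0,w}(x)^2=\prod_{\phi\in\Hom(E,\C)}\phi(x)^{2a(\phi)}.
\]
Call this number $t$. It is a unit away from $p$. Its conjugates have absolute value one, because $E$ is a CM field and $a(\bar\phi)=-a(\phi)$. So $t$ is a unitary Weil number.

Fix $\nu$. By Lemmas \ref{lem:slope} and \ref{lem:field}, the valuation $\nu\circ\phi$ defines $w$ exactly when $\phi=(\iota_\nu,\tau)$ for some $\tau$. For these $\phi$ we have $\nu(\phi(x))=h/m$, since $q$ has order $m$ in $k$. For the other $\phi$ we have $\nu(\phi(x))=0$. By \eqref{eq:average},
\[
\nu(t)=\frac{2h}{m}\sum_\tau a(\iota_\nu,\tau)=2h\,s_z(\iota_\nu)=\nu(z^{2h}).
\]
This holds for all $\nu$, so $t/z^{2h}$ is a root of unity. Thus the character $\eta=\unr(z)\chi_{0,w}^{-1}$ has finite order on $x^\Z\mathcal O_k^\times$. This subgroup has finite index in $k^\times$, so $\eta$ has finite order.

\emph{Step 3: the correction.} Local characters of finite order at finitely many places are the components of a Hecke character of finite order \cite[Chapter X, Theorem 5]{AT}. Choose such a character $\xi$ of $E$ with $\xi_w=\eta$ and $\xi_{\bar w}=1$, and set
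\[
\chi(b)=\chi_0(b)\,\xi(b/\bar b),\qquad b\in\A_E^\times.
\]
This changes neither the type nor the restriction to $\A_F^\times$, and $\chi_w=\unr(z)$.

For the last assertion, recall that $b\mapsto b/\bar b$ identifies $E_u^\times/F_u^\times$ with the compact group of elements of norm one. Every character of that group extends to a character of $E_u^\times$ of finite order. So by prescribing $\xi_u$ as well we can give $\chi_u$ any value.
\end{proof}

Notice that $\chi$ is conjugate self-dual, since $\omega$ is trivial on norms.

\subsection{Globalization of the Steinberg representation}

\begin{lem}\label{lem:steinberg}
Let $u$ and $v$ be two finite places of a totally real field $F$. There is a cuspidal representation $\Sigma$ of $\PGL_2(\A_F)$ of parallel weight two whose components at $u$ and $v$ are the untwisted Steinberg representations.
\end{lem}

\begin{proof}
Let $D$ be a quaternion algebra over $F$ ramified at $u$, at $v$, at all real places, and at one more finite place if parity requires it. Put $H=D^\times/\mathbb G_m$. The space
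\[
Y=H(F)\bs H(\A_f)/H(F_u)H(F_v)
\]
is profinite. Let $x$ be a finite place at which $D$ splits. An element of $H(F_x)$ which fixes the identity coset lies in $H(F)H(F_u)H(F_v)$. Looking at a fourth place shows that its factor in $H(F)$ is trivial, so the element itself is trivial. Thus the nonabelian group $H(F_x)$ acts faithfully on the locally constant functions on $Y$.

These functions form a semisimple representation, so some irreducible constituent is not one-dimensional. It corresponds to an automorphic representation of $H$ which is trivial at $u$, at $v$ and at infinity. Its Jacquet--Langlands transfer \cite{JL} is the required $\Sigma$.
\end{proof}

\section{Proof of the main theorems}\label{ch4}

\subsection{Dimension two}

Let $R$ be the set of the six permutations of $(-1,0,1)$.

\begin{lem}\label{lem:hexagon}
Let $m\ge2$. A vector $x\in\Z^3$ with $x_1+x_2+x_3=0$ and $|x_i|\le m$ is a sum of exactly $m$ elements of $R$.
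\end{lem}

\begin{proof}
Up to a permutation and a sign, $x=b(1,-1,0)+c(1,0,-1)$ with $b,c\ge0$ and $b+c\le m$. If $x=0$, write it instead as the sum of two opposite elements of $R$. In either case $x$ is a nonempty sum of at most $m$ elements of $R$. Every element of $R$ is the sum of two others, so the number of terms can be raised one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\rho=I(\alpha_1,\alpha_2,\alpha_3)$ we have $\gamma_{\{i\}}(\rho)=\alpha_i$. For $\rho=S(\beta)$ we have $\gamma_{\{1\}}(\rho)=\beta^2$. So the conditions in parts 1 and 2 are necessary by Proposition \ref{pro:necessary}. It remains to prove part 3, which contains their sufficiency.

Let $\mathcal Z$ consist of the numbers $\alpha_i/q$ and $\beta/\sqrt q$ attached to the members of $\mathcal R$. Put $m=[k:\Q_p]$, and construct $E/F$, $v$ and $w$ as in \S\ref{sub:field}. Let $G$ be the unitary group of a totally definite Hermitian form in three variables. Fix an inert place $u$. Fix also a set $\Phi_0$ of embeddings of $N_0$ containing one member of each conjugate pair. We will define types on the pairs $(\iota,\tau)$ with $\iota\in\Phi_0$, and extend them by $a(\bar\phi)=-a(\phi)$. By Lemma \ref{lem:slope} it is then enough to check \eqref{eq:average} for $\iota\in\Phi_0$.

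We first attach to each $\rho\in\mathcal R$ a representation $\Pi$ as in Proposition \ref{pro:existence}, with $\Pi_w\simeq\rho$.

\medskip
\underline{Case $\rho=I(\alpha_1,\alpha_2,\alpha_3)$:} Put $z_i=\alpha_i/q$. Both $\alpha_i$ and $q^2/\alpha_i$ are algebraic integers, so $|s_{z_i}(\iota)|\le1$. The three slopes add up to zero, and by \eqref{eq:value} they lie in $\frac1m\Z$. By Lemma \ref{lem:hexagon} we can choose, for each $\iota\in\Phi_0$, vectors
\[
\bigl(a_1(\iota,\tau),a_2(\iota,\tau),a_3(\iota,\tau)\bigr)\in R
\]
whose average over $\tau$ is $(s_{z_1}(\iota),s_{z_2}(\iota),s_{z_3}(\iota))$. Proposition \ref{pro:character} gives characters $\chi_i$ of type $a_i$, trivial on $\A_F^\times$, with $\chi_{i,w}=\unr(z_i)$ and with pairwise distinct components at $u$. Then $\Pi=\chi_1\boxplus\chi_2\boxplus\chi_3$ has exponents $-1,0,1$ at every embedding, and $\Pi_w\simeq\rho$.

\medskip
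\underline{Case $\rho=S(\beta)$:} Put $z=\beta/\sqrt q$. We have $0\le\nu(\beta)\le1$ for all $\nu$. So by \eqref{eq:value} the number $m(s_z(\iota)+\frac12)$ is an integer between $0$ and $m$. For $\iota\in\Phi_0$, set $a(\iota,\tau)=\frac12$ for that many $\tau$, and $a(\iota,\tau)=-\frac12$ for the others. Then \eqref{eq:average} holds. Proposition \ref{pro:character} gives a character $\psi$ of type $a$ which restricts to $\omega$ and has $\psi_w=\unr(z)$. With $\Sigma$ as in Lemma \ref{lem:steinberg}, put
\[
\Pi=(\Sigma_E\otimes\psi)\boxplus\psi^{-2}.
\]
Its exponents at $\phi$ are $a(\phi)+\frac12$, $a(\phi)-\frac12$ and $-2a(\phi)$, which are $-1,0,1$ in some order. Moreover $\Pi_w\simeq\St_2(z)\times\unr(z^{-2})=\rho$.

\medskip
Choose an inert place $y\ne u$ at which all of these finitely many data are unramified. For each $\rho\in\mathcal R$, Proposition \ref{pro:existence} gives an automorphic representation $\pi^\rho$ of weight zero with $\pi^\rho_v\simeq\rho$. By part 1 of Lemma \ref{lem:inert} it contains a nonzero form $f$ fixed by $K'_y$.

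Pick $g\in G(\A_f)$ with $f(g)\ne0$. The group $G(F)$ is dense in $G(F_y)$, as one sees from the Cayley transform. After multiplying $g$ by an element of $G(F)$ on the left and an element of $K'_y$ on the right, we may assume that $g_y=1$. The right translate $f^\rho$ of $f$ by $g$ is then still fixed by $K'_y$, and $f^\rho(1)\ne0$.

Choose $K^v$ with $K_y=K'_y$ which fixes all the forms $f^\rho$. By part 3 of Lemma \ref{lem:lattice}, every $\rho\in\mathcal R$ embeds in $C^\infty(\Gamma(K^v)\bs\PGL_3(k))$. The same is then true for all subgroups of finite index. Shrink the level at a finite place other than $v$ and $y$, as in part 4 of that lemma. We obtain a tower of complexes with injectivity radius tending to infinity. They are Ramanujan by Proposition \ref{pro:ramanujan}.
\end{proof}

\subsection{Higher dimension}\label{sub:proof-higher}

We use the following part of the endoscopic classification. Let $\Pi=\boxplus_{i=1}^r\Pi_i$ be a sum of distinct conjugate self-dual cuspidal representations of total degree $n$, each of parity $(-1)^{n-1}$. The parity of such a cuspidal representation is shared by its local parameters at the places that do not split \cite[Theorem 2.4.10]{Mok}. Let $G$ be a pure inner twist of the quasi-split unitary group, and fix a global additive character. Each member $\pi_x$ of the local packet of $\Pi$ on $G(F_x)$ determines a character of $(\Z/2\Z)^r$. At a finite place where the twist is trivial, some member gives the trivial character. The representation $\otimes_x\pi_x$ is automorphic if the product of the local characters is trivial. This is the case of generic parameters and pure inner twists in \cite[Theorem 1.7.1]{KMSW}, proved in Chapter 5 there.

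\begin{proof}[Proof of Theorem \ref{thm:higher}]
Taking $J=\{i\}$ shows that each $z_i$ is a unitary Weil number. Define $N_0$ and the slopes for $\mathcal Z=\{z_1,\dots,z_r\}$. Put $c(J)=-n_J(n-n_J)/2$. The integrality of the $\gamma_J(\rho)$ implies that, for each $\iota$, the vector $x=(n_is_{z_i}(\iota))_i$ satisfies
\[
\sum_{i\in J}x_i\ge c(J)\quad\text{for all }J,\qquad\sum_{i=1}^rx_i=0.
\]
The function $c$ is supermodular, being a convex function of $n_J$. By the theorem of Edmonds \cite{Edm}, this polytope is the convex hull of the vectors of successive increments of $c$ along the orderings of $\{1,\dots,r\}$.

These vectors have a simple description. Given an ordering, cut the progression
\[
-\tfrac{n-1}2,\ -\tfrac{n-3}2,\ \dots,\ \tfrac{n-1}2
\]
into consecutive intervals of lengths $n_i$, taken in that order. The increment at $i$ is $n_i$ times the midpoint of the interval assigned to $i$. This midpoint lies in $\frac{n-n_i}2+\Z$ for every ordering.

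Thus $(s_{z_i}(\iota))_i$ is a convex combination of vectors of midpoints, and the coefficients can be taken rational. Let $m_0$ be a common denominator for all $\iota$. Given $k$ of degree $m$ divisible by $m_0$, construct $E/F$ as in \S\ref{sub:field}. For $\iota$ in a set $\Phi_0$ as above, assign an ordering to each $\tau$ so that the midpoints $a_i(\iota,\tau)$ satisfy \eqref{eq:average} for $z_i$. Proposition \ref{pro:character} gives conjugate self-dual characters $\psi_i$ of type $a_i$ with $\psi_{i,w}=\unr(z_i)$.

Let $\Sigma$ be as in Lemma \ref{lem:steinberg}. It has no complex multiplication, since $\Sigma_v$ is Steinberg. By Newton and Thorne \cite{NT} all its symmetric powers are cuspidal automorphic, compatibly with the local Langlands correspondence. Put
\[
\Pi_i=(\Sym^{n_i-1}\Sigma)_E\otimes\psi_i,
\]
using quadratic base change \cite{AC}. This representation is conjugate self-dual, and it is cuspidal because $\Pi_{i,w}\simeq\St_{n_i}(z_i)$. Its exponents at $(\iota,\tau)$ form the interval assigned to $i$. So the $\Pi_i$ are distinct, and $\Pi=\boxplus_i\Pi_i$ has the exponents of the trivial weight. The exponents of $\Pi_i$ are distinct elements of $\frac{n-1}2+\Z$, which forces its parity to be $(-1)^{n-1}$. Finally $\Pi_w\simeq\rho$.

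It remains to deal with the signs. We do so by repeating each archimedean datum at two places, a device also used in \cite[\S4.1]{KMSW}. Choose a totally real quadratic extension $F'/F$ in which $v$ splits, and replace $E/F$ and $\Pi$ by their base changes to $F'$. All the properties of $\Pi$ listed above persist. Take the additive character of $\A_{F'}$ to be a character of $\A_F$ composed with the trace.

There is a pure inner twist $G$ over $F'$ which is trivial at all finite places and is the same compact twist at the two real places above each real place of $F$. Indeed these local invariants cancel in pairs \cite[\S0.3.3]{KMSW}. At each real place the packet consists of the trivial representation. The corresponding characters of $(\Z/2\Z)^r$ also come in equal pairs, so their product is trivial. At the finite places choose the members with trivial character.

We obtain an automorphic representation of $G$ of weight zero whose component at a place above $v$ is $\rho$. After a translation, it contains a form which does not vanish at the identity. Parts 3 and 4 of Lemma \ref{lem:lattice} complete the proof.
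\end{proof}

\end{document}
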